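# The Game of Two Cars in Space: Point Capture and the Critical Capture Radius via Lead Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies Isaacs' game of two cars in $\mathbb R^d$, $d\ge3$, where both players have constant speed and bounded curvature. We ask how large the capture radius must be for the pursuer to win from every initial state. The pursuer is made to aim at a lead point on the evader's tangent line, which reduces the game to a problem in two scalar lead distances. We first show that point capture is always possible if and only if the pursuer is faster and has at least the evader's lateral acceleration. Thus Cockayne's planar criterion, including its equality case, holds in every dimension. We then determine the critical capture radius exactly, for all turning radii, when the pursuer is at least $\sqrt2$ times as fast. It is an explicit function of one point on the separatrix of a scalar differential equation, and is the same for all $d\ge3$. Whenever it is positive, it strictly exceeds the evader's gain from a single hard turn.

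## I. Introduction

*Problem description and motivation:* In the game of two cars [1], a pursuer tries to come within a given distance of an evader, and neither can change speed or turn more tightly than a given radius. In space, this is the basic nonlinear model of one aircraft intercepting another. The first question about it is which parameters allow capture from every initial state. The relative state has dimension three in the plane but six in space, where barriers are much harder to construct.

*Literature review:* Cockayne [2] proved that, in the plane, point capture is possible from every state exactly when the pursuer is faster and has at least the same lateral acceleration. See [3], [4] for the evasion problem and another approach, and [5], [6] for optimal play in special cases. Breakwell and Merz [7] calculated the planar critical capture radius by constructing a composite barrier.

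In three dimensions, Rublein [8] gave a sufficient condition for point capture, namely superiority in both speed and maneuverability. Miloh [9] also studied the spatial game, and miss distances are available for linearized models [10], [11]. We know [7]–[9] from later accounts, and no proof below depends on them. To our knowledge, neither a necessary and sufficient condition for point capture nor the critical radius has been established for the nonlinear game in space.

Our starting point is an idea of Yan, Deng, Lai, Zhang, Shi and Zhong [12], developed for a planar reach-avoid game with a simple-motion evader. Their car keeps its heading on an interception point. They compute the curvature needed to preserve this alignment, and precede it by a finite-time heading adjustment. Further results for simple-motion evaders are in [13], [14]. We keep the two-step plan of [12], but aim at a point ahead of a curvature-constrained evader and optimize the lead distance. One choice of lead recovers classical parallel navigation. We also use the extremal aiming method of [15].

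*Contributions:* The main results are the following.

1. For $d\ge3$, Cockayne's condition is necessary and sufficient for point capture (Theorem 2).
2. If the pursuer is at least $\sqrt2$ times as fast and has less lateral acceleration, the critical capture radius is the number $\ell$ of Definition 5 (Theorem 5).
3. This radius lies strictly above the gain from one hard turn and at most at Isaacs' homicidal chauffeur threshold (Theorem 6).

When the pursuer has less acceleration and the speed ratio is between $1$ and $\sqrt2$, we prove that the critical radius is positive but do not determine it.

*Paper organization:* Section II formulates the game. Section III gives the pursuer's lead strategy, and Section IV gives an evasion criterion and settles point capture. Section V determines the critical radius, Section VI bounds it, and Section VII concludes.

*Notation:* The Euclidean norm is $|\cdot|$. For a unit vector $u$, let $\Pi_u$ be the orthogonal projection onto $u^\perp$. Write $n^u=\Pi_un/|\Pi_un|$, with $n^u=0$ if $\Pi_un=0$.

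## II. Problem Statement

### A. The Game of Two Cars in Space

The pursuer $P$ and the evader $E$ have speeds $V,W$ and minimum turning radii $R_P,R_E$. Take $R_P$ and $R_P/V$ as the units of length and time, and put
$$\gamma=\frac WV,\qquad k=\frac{V/R_P}{W/R_E}.$$
The positions $x_P,x_E\in\mathbb R^d$ and unit headings $u,v$ obey
$$\dot x_P=u,\quad \dot u=\Pi_u\mu,\qquad \dot x_E=\gamma v,\quad \dot v=\Pi_v\nu/k, \tag{1}$$
with measurable controls $|\mu|,|\nu|\le1$. Note that $k\ge\gamma$ means $V^2/R_P\ge W^2/R_E$. Let $z=x_E-x_P$.

### B. Information Structure and Assumptions

A strategy of $P$ is a nonanticipative map from controls $\nu$ to controls $\mu$. In particular, $P$ may use the current value of $\nu$. Our evasion results hold against all such strategies.

**Definition 1** (Critical capture radius). A radius $r\ge0$ is *winning* if, from every initial state, $P$ has a strategy that gives $|z|\le r$ at some finite time for every $\nu$. The infimum of the winning radii is $r_d^*$.

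We assume $d\ge3$ throughout, and $k\le\gamma<1$ except in the statement and proof of Theorem 2.

## III. Pursuit With Lead Orientation

### A. Pursuit Strategy on a Lead Curve

For $\lambda=(A,B)\in[0,\infty)^2$, define
$$Z(\lambda)=z-Au+kBv. \tag{2}$$
If $\lambda$ varies with time, then
$$\dot Z=(\gamma+k\dot B)v+B\Pi_v\nu-(1+\dot A)u-A\Pi_u\mu. \tag{3}$$

**Definition 2** (Lead orientation). A state has *lead orientation (LO)* at $\lambda$ if $Z(\lambda)=0$. That is, $P$ points at $x_E+kBv$ from distance $A$.

**Definition 3** (Lead curve). A *lead curve* is a $C^1$ function $B(A)$ on $[A_1,\infty)$, $A_1\ge0$, with $0\le B\le A$, which is constant for large $A$, and whose slope $\kappa=k\,dB/dA\in[0,\gamma]$ is Lipschitz and satisfies
$$(\gamma-\kappa)^2\le(1-\kappa^2)(A^2-B^2). \tag{4}$$

**Lemma 1** (Pursuit strategy for LO). *From a state with LO at a point of a lead curve, $P$ can reach LO at its endpoint $(A_1,B(A_1))$ in finite time.*

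*Proof.* While $A>A_1$, let $P$ use
$$\dot A=\frac{(\gamma v+B\Pi_v\nu)\cdot u-1}{1-\kappa\,u\cdot v},\qquad q=(\gamma+\kappa\dot A)v+B\Pi_v\nu,\qquad \mu=\frac{\Pi_uq}{A}. \tag{5}$$
The closed loop is locally Lipschitz in the state. Since $q\cdot u=1+\dot A$, (3) gives $\dot Z=0$. With $c=1+\dot A$,
$$|\Pi_uq|^2\le B^2+(\gamma-\kappa+\kappa c)^2-c^2\le B^2+\frac{(\gamma-\kappa)^2}{1-\kappa^2}\le A^2,$$
so $\mu$ is admissible. As $z=Au-kBv$ and $kB\le\gamma A$, we have $(1-\gamma)A\le|z|\le2A$ and
$$z\cdot\dot z=-A-\gamma kB+(\gamma A+kB)\,u\cdot v\le-(1-\gamma)(A-kB)\le-(1-\gamma)^2A.$$
Hence $|z|$ decreases at rate at least $(1-\gamma)^2/2$. So $A$ stays bounded and reaches $A_1$ in finite time. ∎

### B. Heading Adjustment Strategy

**Lemma 2** (Reaching LO). *From every state, $P$ can reach LO at some point of a given lead curve in finite time.*

*Proof.* Let $B=B_\infty$ for $A\ge A_2$. The point $Q=x_E+kB_\infty v$ has speed at most $c=\gamma+B_\infty$. Let $P$ fly straight for a time $T$ and then make a half turn. Afterwards $(Q-x_P)\cdot u\ge(1-\gamma)T-O(1)$.

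For large $T$, the direction $e$ of $Q-x_P$ therefore makes an acute angle with $u$. Moreover, $|Q-x_P|>\max\{A_2,2(c+1)\}$ during the next $\pi$ time units, so $|\dot e|\le1/2$ during that time. Under $\mu=e^u$, the angle decreases at rate at least $1/2$ until $u=e$. This is LO at $(|Q-x_P|,B_\infty)$. ∎

## IV. Evasion and Point Capture

### A. Potential Functions

For a *level* $\sigma\ge0$, define, wherever the square roots are real,
$$\begin{aligned}X&=\sqrt{1+A^2-\sigma^2},&\alpha&=\arcsin\frac{\sigma}{\sqrt{1+A^2}}-\arctan A,\\ Y&=\sqrt{\gamma^2+B^2-\sigma^2},&\beta&=\arcsin\frac{\sigma}{\sqrt{\gamma^2+B^2}}-\arctan\frac B\gamma.\end{aligned}\tag{6}$$
These angles lie in $(-\pi/2,\pi/2]$ and are characterized by
$$\begin{aligned}\sin\alpha+A\cos\alpha&=\sigma,&\cos\alpha-A\sin\alpha&=X,\\ \gamma\sin\beta+B\cos\beta&=\sigma,&\gamma\cos\beta-B\sin\beta&=Y.\end{aligned}\tag{7}$$
Where $X,Y>0$, differentiation gives
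$$\partial_A\alpha=-\frac{\cos\alpha}X,\quad\partial_\sigma\alpha=\frac1X,\quad\partial_B\beta=-\frac{\cos\beta}Y,\quad\partial_\sigma\beta=\frac1Y. \tag{8}$$
Define
$$m(\lambda,\sigma)=\alpha-k\beta,\qquad U_\sigma(\lambda)=X-kY+\sigma m. \tag{9}$$
Then
$$\partial_AU_\sigma=-\sin\alpha,\qquad\partial_BU_\sigma=k\sin\beta,\qquad\partial_\sigma U_\sigma=m. \tag{10}$$
In particular, $U_\sigma(\sigma,\sigma)=1-k\gamma$. For $\sigma\le\gamma$, write
$$m_0(\sigma)=m(0,\sigma)=\arcsin\sigma-k\arcsin(\sigma/\gamma).$$

Let $f_X(t)=X(1-\cos t)+\sigma(t-\sin t)$, and define $f_Y$ likewise. By (7), for every angle $\psi$,
$$\begin{aligned}X+\sigma\alpha+A\sin\psi&=\cos\psi+\sigma\psi+f_X(\alpha-\psi),\\ Y+\sigma\beta+B\sin\psi&=\gamma\cos\psi+\sigma\psi+f_Y(\beta-\psi).\end{aligned}\tag{11}$$

Finally, fix $\lambda$ and a unit vector $n$, and put $p=n\cdot u$, $w=n\cdot v$. By (3), the value of $n\cdot\dot Z$ under the opposing optimal controls $\mu=n^u$, $\nu=n^v$ is
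$$H(\lambda;p,w)=\gamma w+B\sqrt{1-w^2}-p-A\sqrt{1-p^2}. \tag{12}$$

### B. Evasion Winning Strategy

Let $K\subset[0,\infty)^2$ be compact with $0\in K$, let $\rho:K\to\mathbb R$ be continuous, and put
$$\Phi(z,u,v)=\min_{\lambda\in K}\big(|Z(\lambda)|-\rho(\lambda)\big). \tag{13}$$

**Definition 4** (Certificate). A minimizer $\lambda=(A,B)$ in (13) is *certified* if there are a level $\sigma$ and a unit vector $n$ with the following properties.

- **(C1)** $Z(\lambda)=|Z(\lambda)|n$. Also $n\cdot u\le\sin\alpha$, with equality if $A>0$, and $n\cdot v\ge\sin\beta$, with equality if $B>0$.
- **(C2)** $|Z(\lambda)|+kY<X$.
- **(C3)** For all $\tilde\lambda\in K$ that have $\tilde A\ge A$ or are close to $\lambda$, the value $U_\sigma(\tilde\lambda)$ is defined and $\rho(\tilde\lambda)-\rho(\lambda)\le U_\sigma(\tilde\lambda)-U_\sigma(\lambda)$.

The next lemma is the only place where $d\ge3$ is needed.

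**Lemma 3** (First-order condition). *Suppose that, on a neighborhood of a minimizer $\lambda$ in the quadrant, $\rho$ is defined and equals $\min_{\sigma\in I}(U_\sigma-c(\sigma))$, with $I$ a compact interval and $c$ continuous. Suppose the gradients $\nabla U_\sigma(\lambda)$ of the minimizing levels form a convex set. Then (C1) holds for a minimizing level.*

*Proof.* By Danskin's theorem [16], the derivative of $\rho$ at $\lambda$ in a direction $\varepsilon$ is the minimum of $\nabla U_\sigma(\lambda)\cdot\varepsilon$ over the minimizing levels. Thus $|Z(\lambda+\varepsilon)|$ minus this derivative is convex in $\varepsilon$, and is minimal at $\varepsilon=0$ among feasible directions.

The subdifferential sum rule and (10) give a minimizing $\sigma$ and a subgradient $n$ of the norm at $Z(\lambda)$ that satisfy the stated relations. If $Z(\lambda)\ne0$, then $|n|=1$. Otherwise $|n|\le1$, and we change the component of $n$ orthogonal to $u$ and $v$ to make $|n|=1$. ∎

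**Lemma 4** (Separation). *Let $\lambda$ be certified, and let $\tilde\lambda\in K\setminus\{\lambda\}$ have $\tilde A\ge A$ or be sufficiently close to $\lambda$. Then some unit vector $\tilde n$ within angle $t=|\tilde\alpha-\alpha|$ of $n$ satisfies $\tilde n\cdot Z(\tilde\lambda)-\rho(\tilde\lambda)>\Phi$. Here tildes denote values at $(\tilde\lambda,\sigma)$.*

*Proof.* Write $\tilde n\cdot v=\sin\psi$ with $|\psi|\le\pi/2$. By (C3), it suffices to make
$$G=-|Z(\lambda)|(1-\tilde n\cdot n)+G_P+kG_E$$
positive, where
$$\begin{aligned}G_P&=-(\tilde A-A)\,\tilde n\cdot u-(\tilde X+\sigma\tilde\alpha)+(X+\sigma\alpha),\\ G_E&=(\tilde B-B)\sin\psi+(\tilde Y+\sigma\tilde\beta)-(Y+\sigma\beta).\end{aligned}$$
Note that $\partial G_E/\partial\tilde B=\sin\psi-\sin\tilde\beta$. If $\tilde A=A$, take $\tilde n=n$. Then $G=kG_E>0$, by (C1) and because $\beta$ is strictly decreasing in $B$.

If $\tilde A>A$, rotate $n$ toward $-u$ by at most $t<\pi$ until $\tilde n\cdot u\le\sin\tilde\alpha$. If $\tilde A<A$, rotate it toward $u$ by $t$, so that $\tilde n\cdot u=\sin\tilde\alpha$. In both cases, (11) gives $G_P\ge f_X(\alpha-\tilde\alpha)$.

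We claim that $G_E\ge-f_Y(t)$. If $B>0$, then $|\psi-\beta|\le t$. If $B=0$, then $\psi\ge\beta-t$, and replacing $\psi$ by $\min\{\psi,\beta\}$ does not increase $G_E$. So assume $|\psi-\beta|\le t$. We may also assume $\tilde\beta\ge\min\{\beta,\psi\}$, since otherwise decreasing $\tilde B$ decreases $G_E$. By (11),
$$G_E=f_{\tilde Y}(\tilde\beta-\psi)-f_Y(\beta-\psi).$$
If $\tilde\beta\ge\psi$, the first term is nonnegative and the claim follows. Otherwise $\beta\le\tilde\beta<\psi$. Since $x-\sin x$ is increasing, $G_E\ge-Y(1-\cos(\beta-\psi))$, which again gives the claim.

Let $\epsilon=X-kY-|Z(\lambda)|>0$. For $\tilde A>A$ we obtain
$$G\ge\epsilon(1-\cos t)+(1-k)\sigma(t-\sin t)>0.$$
For $\tilde A<A$ we obtain $G\ge\epsilon(1-\cos t)-2\sigma(t-\sin t)$, which is positive for small $t$. ∎

**Theorem 1** (Evasion winning strategy). *Let $\delta>0$. If every minimizer in (13) is certified whenever $\Phi<-\delta$, then $r_d^*\ge\rho(0)-3\delta$.*

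*Proof.* Consider a state with $\Phi<-\delta$. Its minimizer $\lambda$ is unique: given two, apply Lemma 4 to one with the smaller $A$. Let $E$ hold the constant control $\nu=n^v$, computed at this state. By (C1) and (7), $H(\lambda;n\cdot u,n\cdot v)\ge\sigma-\sigma=0$.

Let $Z_h$, $\Phi_h$ and $\lambda_h$ be the vector (2), the value (13) and a minimizer after time $h$. By uniqueness and compactness, $\lambda_h\to\lambda$ as $h\to0$, uniformly in $\mu$. Lemma 4 gives unit vectors $n_h\to n$ with $n_h\cdot Z_0(\lambda_h)-\rho(\lambda_h)\ge\Phi_0$. Therefore
$$\Phi_h\ge\Phi_0+n_h\cdot\big(Z_h(\lambda_h)-Z_0(\lambda_h)\big)\ge\Phi_0-o(h).$$

Now fix a strategy of $P$, and an initial state with $|z|$ so large that $\Phi\ge0$. Order by extension the controls of $E$ on initial time intervals along which $\Phi(t)\ge-3\delta+\delta e^{-t}$. This is meaningful because $P$'s strategy is nonanticipative. By continuity and Zorn's lemma, there is a maximal such control.

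It cannot end at a finite time. If the inequality is strict at that time, any short extension works. If equality holds, the estimate above gives an extension. Hence $|z|\ge\Phi+\rho(0)>\rho(0)-3\delta$ forever. ∎

### C. The Point Capture Criterion

**Theorem 2** (Point capture). *For $d\ge3$, the radius $0$ is winning if and only if*
$$V>W\qquad\text{and}\qquad V^2/R_P\ge W^2/R_E.$$
*If either condition fails, then $r_d^*>0$.*

*Proof.* Suppose $\gamma<1$ and $k\ge\gamma$. By restricting $P$'s turn rate and rescaling, assume $k=\gamma$. Put $A_2=2/\sqrt{1-\gamma^2}$, and let
$$B=A-\frac{A^3}{3A_2^2}\ \text{ on }[0,A_2],\qquad B=\frac{2A_2}{3}\ \text{ on }[A_2,\infty).$$
On $[0,A_2]$ we have $\gamma-\kappa=\gamma A^2/A_2^2$ and $A^2-B^2\ge5A^4/(9A_2^2)$, so (4) holds. It then holds for all larger $A$. Lemmas 2 and 1 lead to LO at $\lambda=0$, which means $z=0$.

If $\gamma\ge1$, an evader that starts far away and flies straight away from $P$'s initial position is never approached.

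Finally, let $k<\gamma<1$. Since $m_0'(0)=1-k/\gamma>0$, we can choose $0<\sigma<\min\{\gamma,(1-k\gamma)/\pi\}$ with $\int_0^\sigma m_0>0$. On $[0,\sigma]\times[0,\infty)$, put $\rho=U_\sigma-(1-k\gamma)$. By (10), $\rho(0)=\int_0^\sigma m_0$, $\rho\le0$ on the edge $A=\sigma$, and $\rho\to-\infty$ as $B\to\infty$.

Take $K=\{\rho\ge\delta\}$ with $\delta$ small. If $\Phi<-\delta$, a minimizer has $\rho(\lambda)>|Z(\lambda)|+\delta$. Lemma 3 gives (C1), and (C3) is immediate. Condition (C2) holds because
$$X-kY-\rho=1-k\gamma-\sigma m\ge1-k\gamma-\sigma\pi>0.$$
Theorem 1 now gives $r_d^*>0$. ∎

## V. The Critical Capture Radius

In this section and the next, assume $0<k<\gamma\le1/\sqrt2$.

### A. The Critical Curve

For $D\in[0,\gamma]$, let $\kappa(D)\in[0,\gamma]$ solve $\gamma-\kappa=D\sqrt{1-\kappa^2}$. It decreases strictly from $\gamma$ to $0$. Equality in (4) is the equation
$$k\,\frac{dB}{dA}=\kappa(D),\qquad D=\sqrt{A^2-B^2}. \tag{14}$$

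**Lemma 5** (Critical curve). *There is exactly one $A_0\in(0,\gamma)$ for which the solution of (14) through $(A_0,0)$ satisfies $0<D<\gamma$ for all $A\ge A_0$. On this solution $\Gamma:B=B_\Gamma(A)$, the slope $\kappa$ is strictly decreasing, and*
$$\kappa>k,\qquad\kappa B<kA. \tag{15}$$
*Every solution that starts below $\Gamma$, with $B\ge0$ and $D<\gamma$, reaches $D=\gamma$.*

*Proof.* We have $d(D^2)/dA=2(A-\kappa B/k)$. In the region $\kappa B>kA$, $D$ decreases while $\kappa$ and $B/A$ increase. So a solution never leaves this region.

The values $A_0$ whose solution enters this region, and those whose solution reaches $D=\gamma$, form disjoint open sets. Openness of the second set uses $d(D^2)/dA=2A>0$ at $D=\gamma$, and this set contains all $A_0$ near $\gamma$.

The first set contains all small $A_0$. Indeed, choose $D_0>0$ with $\kappa(D_0)>k$. A solution that avoids the region exists up to $A=D_0$, and has $B(D_0)\ge\kappa(D_0)(D_0-A_0)/k$. For small $A_0$, this contradicts $B<A$.

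By connectedness, some $A_0$ lies in neither set. Its solution has $\kappa B\le kA$ and nondecreasing $D<\gamma$, so it is global. At a point with $\kappa B=kA$, the ratio $\kappa B/A$ would have positive derivative, which is impossible. Hence $\kappa B<kA$, and $\kappa$ decreases strictly. If $\kappa\le k$ somewhere, then eventually $dB/dA$ is bounded away from $1$ from below it, and $D\to\infty$. This proves (15).

For a solution $B$ below $\Gamma$, the gap $B_\Gamma-B$ is nondecreasing, and $D^2\ge(B_\Gamma-B)B_\Gamma$. Since $B_\Gamma\to\infty$, this solution reaches $D=\gamma$. Uniqueness follows. ∎

We call $(A_0,0)$ the *foot* of $\Gamma$. Along $\Gamma$, define
$$g=\frac{\gamma-\kappa}{1-\kappa^2}\in(0,\gamma),\qquad M=\sqrt{B^2+g^2}=\sqrt{A^2+\kappa^2g^2},\qquad s=\frac{\gamma g+B^2}{M}. \tag{16}$$
Substitution in (7) shows that, at level $\sigma=s$,
$$\sin\alpha=\frac{\kappa g}M,\quad\cos\alpha=\frac AM,\quad\sin\beta=\frac gM,\quad\cos\beta=\frac BM,\quad\frac YX=\frac{\kappa B}A<k. \tag{17}$$
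Also $B<A\le M\le s\le B+\gamma$. At the foot, $s=\gamma$ and $m<m_0(\gamma)$.

**Definition 5** (Junction and critical value). The *junction* $J=(A_J,B_J)$ is the last point of $\Gamma$ at which $s\le\gamma$ and $m(\lambda,s)\le m_0(s)$. With $\sigma_J=s(J)$, the *critical value* is
$$\boxed{\ \ell(\gamma,k)=U_{\sigma_J}(0)-U_{\sigma_J}(J).\ } \tag{18}$$

A *characteristic* at a fixed level $\sigma$ is a curve $\lambda(\tau)$ with $\alpha'=-1$ and $\beta'=-1/k$. Along it $m$ is constant, $A'=X/\cos\alpha$ and $kB'=Y/\cos\beta$. By (17), at each point other than the foot, $\Gamma$ is tangent to the characteristic of level $s$. By (7),
$$\zeta:=\frac B{\cos\beta}-\frac A{\cos\alpha}=X\tan\alpha-Y\tan\beta, \tag{19}$$
and $\zeta=0$ on $\Gamma$.

**Lemma 6** (Approach curve).

1. *Beyond $J$, we have $ds/dA>0$ on $\Gamma$.*
2. *There is a graph $\mathcal C:B=B(A)$ from $0$ to $J$, consisting of a segment of the axis $B=0$ followed by an arc of a characteristic of level $\sigma_J$. Either piece may be absent, and the segment occurs only if $\sigma_J=\gamma$. On the arc, $\zeta\ge0$. On all of $\mathcal C$, at level $\sigma_J$, the slope $\kappa=k\,dB/dA$ satisfies*
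$$0\le\kappa\sin\beta\le\sin\alpha\le\gamma\sin\beta,\qquad \sin\beta>0. \tag{20}$$
3. *We have $0<\ell\le\ell_{\rm HC}:=\sqrt{1-\gamma^2}+\gamma\arcsin\gamma-1$.*

*Proof.* Along a characteristic,
$$\zeta'=\frac{\gamma-2B\tan\beta}{k\cos\beta}-\frac{1-2A\tan\alpha}{\cos\alpha}.$$
Consider any zero of $\zeta$ with $0<\alpha<\beta<\pi/2$. Put $\kappa_*=\sin\alpha/\sin\beta$ and $g_*=B\tan\beta$. Subtracting the two expressions for $\sigma$ in (7) gives $g_*=(\gamma-\kappa_*)/(1-\kappa_*^2)$, and $A\tan\alpha=\kappa_*g_*$. Hence $\zeta'$ has the sign of $-\Sigma$ there, where
$$\Sigma=k\frac{\cos\beta}{\cos\alpha}-h(\kappa_*),\qquad h(\kappa_*)=\frac{\gamma-2g_*}{1-2\kappa_*g_*}=\frac{2\kappa_*-\gamma(1+\kappa_*^2)}{1+\kappa_*^2-2\gamma\kappa_*}. \tag{21}$$
The function $h$ is strictly increasing on $[0,1]$, and its denominators are positive. We use the last expression to define $\Sigma$ also away from zeros of $\zeta$.

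On $\Gamma$, we have $\partial_\sigma\zeta=M(\tan\beta/Y-\tan\alpha/X)>0$. Differentiating $\zeta=0$ along $\Gamma$ shows that $ds/dA$ has the sign of $\Sigma=kB/A-h(\kappa)$. By Lemma 5, this quantity is strictly increasing along $\Gamma$.

Suppose $J$ is the foot. Then $s$ cannot decrease initially, since nearby points would satisfy the conditions in Definition 5. This gives assertion 1. For assertion 2, take $\mathcal C$ on the axis.

Now suppose $J$ is not the foot, and follow its characteristic backward. Since $m(J,\sigma_J)\le m_0(\sigma_J)$, it reaches $B=0$ at some $A_*\ge0$. If $\sigma_J<\gamma$, maximality of $J$ forces $m(J,\sigma_J)=m_0(\sigma_J)$, so $A_*=0$. Let $\mathcal C$ be the segment $[0,A_*]\times\{0\}$ followed by this arc.

On the arc, $0<\alpha<\beta$. The inequality $\tan\alpha<k\tan\beta$ holds at $J$ by (15) and (17). It persists backward, because $(k\tan\beta-\tan\alpha)'=\sec^2\alpha-\sec^2\beta<0$. Consequently $\sin\alpha/\sin\beta$ decreases and $\cos\beta/\cos\alpha$ increases in $\tau$. Thus $\Sigma$ increases strictly on the arc.

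Next, $\zeta>0$ near the start of the arc. If $\sigma_J<\gamma$, then $\zeta=0$ and $\zeta'>0$ at the origin. If $\sigma_J=\gamma$, then $B/\cos\beta=\gamma/(1+\sin\beta)$. With $p=\sin\alpha$ at the start, the initial limit of $\zeta$ is
$$\frac\gamma2-\frac{\gamma-p}{1-p^2},$$
which has the sign of $h(p)$. At $J$ we have $\gamma-2g=M(1-\sin\beta)>0$, so $h(\kappa(J))>0$. Since $p>\kappa(J)$, the limit is positive.

Suppose $\zeta$ were negative somewhere on the arc. The nearest zeros $\tau_1<\tau_2$ on either side would satisfy $\zeta'(\tau_1)\le0\le\zeta'(\tau_2)$. This gives $\Sigma(\tau_1)\ge0\ge\Sigma(\tau_2)$, a contradiction. So $\zeta\ge0$ on the arc. It follows that $\Sigma(J)\ge0$, which proves assertion 1.

By (19), $\zeta\ge0$ means $\kappa\sin\beta\le\sin\alpha$. The ratio $\sin\alpha/\sin\beta$ starts at most at $\gamma$ and decreases. On the axis segment, $\kappa=0$ and $\beta=\pi/2$. This proves (20).

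Finally, $\ell=\int_0^{A_J}(\sin\alpha-\kappa\sin\beta)\,dA$ along $\mathcal C$, and the integrand is positive near $0$. Since $\alpha\ge0$ exactly when $A\le\sigma_J$,
$$\ell\le\int_0^{\sigma_J}\sin\alpha\,dA=\sqrt{1-\sigma_J^2}+\sigma_J\arcsin\sigma_J-1\le\ell_{\rm HC}.\qquad∎$$

### B. Pursuit Winning Strategy

**Theorem 3** (Upper bound). *Every radius $r>\ell$ is winning.*

*Proof.* Fix a small $\delta>0$. By Lemma 5, the solution of (14) through $(A_J+\delta,B_J)$ reaches $\kappa=0$. Continued as a constant, it is a lead curve. Lemmas 2 and 1 therefore bring the game to a state with $|Z(J)|=\delta$.

Now $P$ moves $\lambda$ along $\mathcal C$ toward $0$. Put $\rho(A)=U_{\sigma_J}(A,B(A))-U_{\sigma_J}(J)$. Then $\rho(0)=\ell$, $\rho(A_J)=0$, and $d\rho/dA=\kappa\sin\beta-\sin\alpha\le0$.

For $p,w\in[-1,1]$, let
$$p_w=\sin\alpha+\kappa(w-\sin\beta),\qquad e=p-p_w.$$
By (20), $|p_w|\le\gamma$. We first show that $H(\lambda;p_w,w)\le0$. On the axis segment, $H(\lambda;p_w,w)=\gamma w-\gamma\le0$. On the arc, write $p_w=\sin\psi_P$ and $w=\sin\psi_E$. The map $\psi_E\mapsto\psi_P$ sends $\beta$ to $\alpha$, and has Lipschitz constant at most $\gamma/\sqrt{1-\gamma^2}\le1$. By (7) and $\kappa X/\cos\alpha=Y/\cos\beta$,
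$$H(\lambda;p_w,w)=\frac A{\cos\alpha}\big(1-\cos(\psi_P-\alpha)\big)-\frac B{\cos\beta}\big(1-\cos(\psi_E-\beta)\big).$$
This is nonpositive because $\zeta\ge0$ and $|\psi_P-\alpha|\le|\psi_E-\beta|$.

Since $B\le B_J<\gamma\le1/\sqrt2$, we have
$$H(\lambda;1,w)\le\sqrt{\gamma^2+B_J^2}-1=:-2c_1<0,\qquad H(\lambda;-1,w)\le2.$$
As $H$ is convex in $p$ and $2/(1-\gamma)<7$, it follows that
$$H(\lambda;p,w)+\theta e\le0,\qquad\theta=\begin{cases}c_1,&e\ge0,\\ 7,&e<0.\end{cases} \tag{22}$$

Let $F=|Z|-\rho(A)$, and let $P$ update its controls at intervals of length $\Delta t$. If $F\le\delta$ at an update, $P$ takes $\mu=0$ and $\dot A=-c_1$. Otherwise $|Z|>\delta$, and with $n=Z/|Z|$, $p=n\cdot u$, $w=n\cdot v$, it takes $\mu=n^u$ and $\dot A=-\theta$. In the latter case, (3) and (22) give $\dot F\le H+\theta e\le0$ at the update, for every $\nu$.

The functions $B$ and $\rho$ are $C^1$ on each closed piece of $\mathcal C$. Hence $F$ increases by $o(\Delta t)$ in a step of the latter kind, uniformly, except for $O(\Delta t)$ in the one step that crosses the corner of $\mathcal C$. A step of the former kind ends with $F\le\delta+O(\Delta t)$.

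The parameter $A$ reaches $0$ within time $A_J/c_1$. For small $\Delta t$, we then have $F\le2\delta$, that is, $|z|\le\ell+2\delta$. ∎

### C. Evasion Winning Strategy

The evader will use an envelope of the potentials $U_\sigma$. To control this envelope, put $\Lambda=\partial_\sigma m=1/X-k/Y$.

**Lemma 7** (Growth along characteristics). *Let $\lambda_0$ be either the origin, with a level $\sigma\in(0,\gamma)$, or a point of $\Gamma$ other than the foot, with level $s$. Then $\Lambda(\lambda)>\Lambda(\lambda_0)$ at every later point $\lambda$ of its characteristic.*

*Proof.* In this proof, a subscript $0$ denotes values at $\lambda_0$. In both cases, $0<\alpha_0\le\pi/4$ and $\sin\alpha_0\ge k\sin\beta_0$.

We first show that $\cos\alpha\ge k\cos\beta$ along the characteristic. This is clear if $\alpha\ge0$. If $\alpha<0$, use $\alpha_0\ge k\sin\beta_0\ge k(\beta_0+1-\pi/2)$ to get
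$$|\alpha|=k(\beta_0-\beta)-\alpha_0\le k\Big(\frac\pi2-1+|\beta|\Big)\le\frac\pi2-k\Big(\frac\pi2-|\beta|\Big)\le\arccos(k\cos\beta).$$
The last two steps use $k(\pi-1)\le\pi/2$ and $\arcsin(kx)\le k\arcsin x$ on $[0,1]$. Hence
$$\Delta_E:=\int_0^\tau\frac{d\tau}{k\cos\beta}\ \ge\ \Delta_P:=\int_0^\tau\frac{d\tau}{\cos\alpha}>0.$$
Moreover, $dA/d\Delta_P=X$ and $dX/d\Delta_P=A$, and likewise for $B,Y,\Delta_E$.

Suppose $\lambda_0=(a,b)\in\Gamma$. Then
$$\frac X{X_0}=\cosh\Delta_P+\frac a{X_0}\sinh\Delta_P,\qquad\frac Y{Y_0}=\cosh\Delta_E+\frac b{Y_0}\sinh\Delta_E.$$
By (17), $b/Y_0>a/X_0$ and $k/Y_0>1/X_0$. So $Y/Y_0>X/X_0>1$ and $k/Y_0-k/Y>1/X_0-1/X$, as required.

Suppose $\lambda_0=0$. Then $T_P:=A/X=\tanh\Delta_P\le\tanh\Delta_E=B/Y=:T_E$. From (7),
$$(1-\sigma T_P)X\cos\alpha=1-\sigma^2,\qquad(\gamma-\sigma T_E)Y\cos\beta=\gamma^2-\sigma^2.$$
Therefore
$$\Lambda'=\frac B{Y^2\cos\beta}-\frac A{X^2\cos\alpha}=Q_\gamma(T_E)-Q_1(T_P),\qquad Q_c(T):=\frac{T(c-\sigma T)}{c^2-\sigma^2}.$$
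For $T\in(0,1]$, the quantity $Q_c(T)$ is strictly decreasing in $c>\sigma$.

We also have $Q_1\le1/(\gamma+\sigma)=Q_\gamma(1)$ on $[0,1]$. Indeed, if $\sigma\le1/2$, the maximum of $Q_1$ is $1/(1+\sigma)$. If $\sigma>1/2$, it is $1/(4\sigma(1-\sigma^2))$, and $3\sigma-4\sigma^3\ge1/\sqrt2\ge\gamma$ on $[1/2,1/\sqrt2]$.

By concavity,
$$Q_\gamma(T_E)\ge\min\{Q_\gamma(T_P),Q_\gamma(1)\}\ge Q_1(T_P).$$
So $\Lambda'\ge0$. The inequality is strict for small $\tau>0$, since $Q_\gamma$ increases near $0$. ∎

**Theorem 4** (Lower bound). *We have $r_d^*\ge\ell$.*

*Proof.* We construct $\rho$ with $\rho(0)=\ell$ and verify the hypothesis of Theorem 1.

*Step 1: the envelope.* For $\sigma<\sigma_J$, put $\lambda_\sigma=0$ and $c(\sigma)=U_\sigma(0)-\ell$. For $\sigma\ge\sigma_J$, let $\lambda_\sigma$ be the point of $\Gamma$ at or beyond $J$ with $s=\sigma$, and put $c(\sigma)=U_\sigma(\lambda_\sigma)$. This point is unique by Lemma 6, and $c$ is continuous by (18). Let $\rho_\sigma=U_\sigma-c(\sigma)$.

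At the fixed level $s$, both $U$ and $m$ have zero derivative along $\Gamma$, by (8), (10) and (17). Hence, for $\sigma\ne\sigma_J$,
$$\partial_\sigma\rho_\sigma(\lambda)=m(\lambda,\sigma)-m(\lambda_\sigma,\sigma),\qquad\partial_\sigma^2\rho_\sigma(\lambda)=\Lambda(\lambda,\sigma)-\Lambda(\lambda_\sigma,\sigma). \tag{23}$$
At $\sigma_J$, the first derivative jumps by $m_0(\sigma_J)-m(J,\sigma_J)\ge0$.

Let $\mathcal D$ be the quadrant with the set $\{A>A_J,\ B<B_\Gamma(A)\}$ removed. Let $\bar\sigma(A)$ be the value of $s$ at abscissa $\max\{A,A_J\}$. On $\mathcal D$, define the continuous function
$$\rho(A,B)=\min_{0\le\sigma\le\bar\sigma(A)}\rho_\sigma(A,B).$$
Then $\rho(0)=\ell$. Also $\rho\le0$ on $\Gamma$ beyond $J$ and on $\{A_J\}\times[0,B_J]$.

For $A\ge A_J$, use the level $s=\bar\sigma(A)$. There $\beta$ decreases in $B$ and vanishes at $B=s$, so
$$\rho(A,B)\le k\,(s-B_\Gamma(A))\,g/M\le k\gamma^2/A.$$
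For bounded $A$, the level $0$ shows that $\rho\to-\infty$ as $B\to\infty$. Thus $K=\{\rho\ge\delta\}$ is compact for $0<\delta<\ell$.

Suppose $\Phi<-\delta$, and let $\lambda$ be a minimizer. Then $\rho(\lambda)>|Z(\lambda)|+\delta$. So $K$ contains a neighborhood of $\lambda$ in the quadrant, and $B>B_\Gamma(A)$ if $A\ge A_J$.

*Step 2: condition (C3).* If $A\ge A_J$, the right derivative in (23) at $\sigma=\bar\sigma(A)$ is positive, because $\beta$ decreases in $B$. By continuity, near $\lambda$ the function $\rho$ is the minimum of $\rho_\sigma$ over a fixed interval $[0,\sigma_1]$. Here $\sigma_1<\bar\sigma(A)$ if $A>A_J$, and $\sigma_1=\sigma_J$ if $A\le A_J$. Since $\bar\sigma$ is nondecreasing, (C3) holds for every minimizing level.

*Step 3: condition (C1).* At $\lambda=0$, the gradients of the minimizing levels form the segment $\{(-\sigma,k\sigma/\gamma):0\le\sigma\le\sigma_J\}$. For $\lambda\ne0$, we claim that the minimizing level is unique.

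Otherwise $\sigma\mapsto\rho_\sigma(\lambda)$ has a local maximum at some $\sigma\in(0,\bar\sigma(A))$. Both one-sided derivatives vanish there, since the only possible jump is upward. So $m(\lambda,\sigma)=m(\lambda_\sigma,\sigma)$, and $\lambda$ is a later point on the characteristic from $\lambda_\sigma$.

If $\lambda_\sigma$ is not the foot, Lemma 7 and (23) make the second derivative positive just to the right of $\sigma$. If it is the foot, the same holds because $\Lambda(\lambda_{\sigma'},\sigma')\to-\infty$ as $\sigma'\downarrow\sigma_J$, while $\Lambda(\lambda,\sigma')$ stays bounded. Either case contradicts the local maximum. Lemma 3 therefore gives (C1).

*Step 4: condition (C2).* At a minimizing level $\sigma>0$, the left derivative gives $m(\lambda,\sigma)\le c'(\sigma-)$. Hence
$$X-kY-\rho(\lambda)=c(\sigma)-\sigma m(\lambda,\sigma)\ge c(\sigma)-\sigma c'(\sigma-),$$
where the last product is read as $0$ if $\sigma=0$. For $\sigma>\sigma_J$, the right side equals $X-kY$ evaluated at $\lambda_\sigma$, which is positive by (17). For $\sigma\le\sigma_J$, it equals
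$$\sqrt{1-\sigma^2}-k\sqrt{\gamma^2-\sigma^2}-\ell\ \ge\ (1-\gamma^2)^{3/2}-\ell_{\rm HC}\ >\ 0.35-0.27>0.$$
Since $|Z(\lambda)|<\rho(\lambda)$, (C2) follows.

Theorem 1 gives $r_d^*\ge\ell-3\delta$ for every small $\delta>0$. ∎

Combining Theorems 2–4 gives the main result.

**Theorem 5** (Critical capture radius). *Let $d\ge3$ and $V\ge\sqrt2\,W$. In the original units,*
$$r_d^*=\begin{cases}0,&V^2/R_P\ge W^2/R_E,\\ R_P\,\ell(\gamma,k),&V^2/R_P<W^2/R_E.\end{cases}$$
*In particular, the critical radius does not depend on $d\ge3$.*

## VI. Bounds and a Limiting Case

Define
$$\ell_0=\max_{0\le\sigma\le\gamma}\int_0^\sigma m_0.$$
To interpret it, let both cars start on parallel headings and turn at full rate toward the same perpendicular direction, each flying straight once it faces that direction. The evader's lateral gain is largest when the two lateral speeds agree again, and integrating these speeds gives $\ell_0$.

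**Theorem 6** (A single hard turn is not optimal). *With $\lambda_\sigma$ as in Theorem 4,*
$$\ell=\int_0^{\sigma_J}m_0(\sigma)\,d\sigma+\int_{\sigma_J}^\infty m(\lambda_\sigma,\sigma)\,d\sigma, \tag{24}$$
*and*
$$\ell_{\rm HC}-k\gamma\Big(\frac\pi2-1\Big)\le\ell_0<\ell\le\ell_{\rm HC}. \tag{25}$$

*Proof.* At $\lambda_\sigma$, for $\sigma\ge\sigma_J$, we have $0\le\sigma-A\le\sigma-B\le\gamma$ and $0<\sin\alpha\le\sin\beta\le\gamma/A$. By (10), $c(\sigma)-U_\sigma(\sigma,\sigma)\to0$, so $c(\sigma)\to1-k\gamma=U_0(0)$. Integrating $c'(\sigma)=m(\lambda_\sigma,\sigma)$ and using (18) gives (24).

On $[\sigma_J,\infty)$, the function $m(\lambda_\sigma,\sigma)$ tends to $0$, and its derivative $\Lambda$ is negative by (17). It is therefore positive. By Definition 5, it exceeds $m_0$ on $(\sigma_J,\gamma]$.

The derivative of $m_0$ changes sign once, from positive to negative. Since $m_0(0)=0$ and $m_0(\sigma_J)\ge m(J,\sigma_J)>0$, we have $m_0\ge0$ on $[0,\sigma_J]$. Thus (24) gives $\ell>\ell_0$. The first inequality in (25) comes from taking $\sigma=\gamma$, and the last is Lemma 6. ∎

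**Remark.** As $k\to0$, the evader approaches simple motion, and (25) shows that $\ell\to\ell_{\rm HC}$. This is Isaacs' capture threshold for the homicidal chauffeur game [1].

## VII. Conclusion

Keeping the pursuer aimed at a lead point reduces the spatial game of two cars to two lead distances. This yields Cockayne's criterion in every dimension $d\ge3$. Together with a matching evasion strategy, it also yields the exact critical capture radius when $V\ge\sqrt2\,W$. We have not determined this radius when $W<V<\sqrt2\,W$ and the evader has the larger acceleration, nor whether the radius $\ell$ itself is winning.
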